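\documentclass[11pt]{article}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EFone}{\textrm{EF1}}
\newcommand{\EFX}{\textrm{EFX}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{\bfseries Fair Division with Unit Subsidies under Two-Valued Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Indivisible goods can be divided without envy if the agents are also paid a subsidy. When no good adds more than one dollar to any bundle, a dollar per agent is known to suffice for additive valuations and for dichotomous valuations, whose marginal values are $0$ or $1$. For general monotone valuations, the best known bound is $O(\log n)$ for each of the $n$ agents.

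We prove the tight one-dollar bound for all monotone valuations whose marginals take any two values. No submodularity or subadditivity is assumed, and the ratio of the two values is arbitrary. In fact, the two values may depend on the good and on the bundle, as long as their difference is fixed. The allocation and the subsidies can be found in polynomial time with value queries.

We also settle a question left open by Barman, Krishna, Narahari, and Sadhukhan (2022): under dichotomous valuations, subsidies of zero or one dollar are compatible with \emph{envy-freeness up to one good} ($\EFone$). We show that they are even compatible with \emph{envy-freeness up to any good} ($\EFX$), and we extend this guarantee to marginals that are proportional to two consecutive integers. Whether one dollar suffices for all monotone valuations remains open.
\end{abstract}

\section{Introduction}
\label{section:introduction}

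Envy-freeness requires that no agent prefer another agent's share to her own~\cite{Fol67}. It is a central criterion in fair division, but with indivisible goods it is often unattainable. The literature offers two responses. One is to weaken the criterion, as in envy-freeness up to one good ($\EFone$)~\cite{LMMS04,Bud11} and envy-freeness up to any good ($\EFX$)~\cite{CKM19}. The other is to keep the criterion and compensate the agents with money. This paper asks how much money is needed, and whether the two responses can be combined.

A single good already shows what one can hope for. If each of $n$ agents values the good at one dollar, then the $n-1$ agents who do not receive it must be paid a dollar each. Halpern and Shah~\cite{HS19} initiated the study of worst-case subsidies for any number of goods, with values scaled so that no good adds more than a dollar. Brustle et al.~\cite{BDN20} proved that, for additive valuations, one dollar per agent always suffices; see~\cite{LMS26} for an extension to additive goods and chores.

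Much less is known without additivity. For general monotone valuations, the per-agent bound has been lowered from $O(n)$~\cite{BDN20,KMS25} to $O(\sqrt{n\log n})$~\cite{DS26}, and recently to $2+5\log_2 n$ by Dupr\'e la Tour, Mackenzie, and Suzuki~\cite{DMS26}. No instance is known to need more than a dollar, and~\cite{DMS26} asks whether the one-dollar guarantee extends to all monotone valuations. It is known to hold for matroid-rank valuations~\cite{GIK24}, more generally for \emph{dichotomous} valuations, whose marginals lie in $\{0,1\}$~\cite{BKNS22}, and for identical valuations~\cite{KMNP25}. We strengthen these results in two directions. \\

\noindent
{\bf Unit Subsidies for Two-Valued Marginals:} Valuations with two marginal values describe agents who distinguish ordinary goods from especially useful ones. They are a standard class in discrete fair division, in both additive~\cite{ABF21} and submodular~\cite{CVZ23} form. We show that one dollar per agent suffices whenever all the marginals lie in a set $\{a,b\}\subseteq[0,1]$, even if the goods have arbitrary complementarities.

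Our theorem covers a larger class. We call an instance \emph{$\delta$-aligned} if, for each bundle and each good, the marginal values of any two agents are equal or differ by exactly $\delta$. This class contains the identical and the dichotomous valuations. It also contains every instance in which the agents share an arbitrary monotone valuation and each adds $\delta$ times a dichotomous valuation of her own. For every aligned instance we compute, in polynomial time, an envy-free solution that pays each agent at most one dollar (Theorem~\ref{theorem:aligned}). This bound is tight. To the best of our knowledge, the previous guarantee for this class, and even for two-valued marginals, was the logarithmic bound of~\cite{DMS26}. \\

\noindent
{\bf Unit Subsidies with $\EFone$ and $\EFX$:} For additive valuations, the allocation of Brustle et al.~\cite{BDN20} is also $\EFone$. Hence, it is approximately fair even if the money is never paid. The algorithm of Barman et al.~\cite{BKNS22} for dichotomous valuations does not have this guarantee, and that work leaves open whether it can be obtained. We answer this question affirmatively, in two stronger forms. \\

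\noindent
(i) \emph{$\EFone$:} Unit subsidies are compatible with $\EFone$ in every $\delta$-aligned instance whose values are multiples of $\delta$ (Theorem~\ref{theorem:efone}). \\

\noindent
(ii) \emph{$\EFX$:} Bu, Song, and Yu~\cite{BSY23} proved that $\EFX$ allocations exist under dichotomous valuations, whereas they need not exist under submodular ones~\cite{MS26}. We show that every dichotomous instance has an $\EFX$ allocation that becomes envy-free with subsidies in $\{0,1\}$. The same algorithm gives $\EFX$ with at most a dollar per agent whenever the two marginal values are in the ratio $c:(c+1)$ for an integer $c\geq 0$ (Theorem~\ref{theorem:efx}). \\

\noindent
{\it Remark:} All of our allocations are complete, i.e., no good is discarded. We do not resolve the question of~\cite{DMS26} for general monotone valuations. Our argument uses the two-valued structure in an essential way, and it does not cover arbitrary marginals in $\{0,\frac12,1\}$. Appendix~\ref{section:few} gives a bound of $t+1$ dollars when $t$ agents have general monotone valuations and the others are dichotomous. \\

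\noindent
{\bf Our Techniques:} We describe a solution by the utility that each agent is to receive. These targets determine the subsidy of every bundle, and the agents who are willing to take it. In an aligned instance we can keep all the targets on the grid $\delta\Z$. Then, whenever a bundle gains a good, some agent who was willing to take it remains willing. By Hall's theorem, in a suitable part of the instance the bundles can be rematched so that this agent gets it.

The grid has a cost: it may be impossible to raise the subsidy of the chosen bundle to exactly one dollar, and the new good may then make that subsidy negative. We treat such insertions as \emph{tentative}. A tentative insertion never makes a new agent willing to take the bundle, so it can be withdrawn at any time. By withdrawing insertions, we confine the remaining ones to a shrinking set of bundles. Eventually we find a harmless insertion, or all the bundles in this set can move to the next grid point, or the goods run out. In the last case, one step off the grid completes the solution.

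Several ingredients come from earlier work. Lipton et al.~\cite{LMMS04} insert goods one at a time while permuting the bundles. Arunachaleswaran et al.~\cite{ABR19} select the receiving bundle through envy-free rents, and use Hall's condition with a surplus of one to keep several matchings available. Barman et al.~\cite{BKNS22} insert goods while maintaining subsidies in $\{0,1\}$. Adjusting prices on sets identified by Hall's condition goes back to Demange et al.~\cite{DGS86}, and the shortest-path adjustment in Lemma~\ref{lemma:normal} is close to the one in~\cite{DMS26}. For $\EFX$, we pass to a minimal desirable subset of a bundle, as in Chaudhury et al.~\cite{CKMS21}; see also~\cite{BSY23}. The new elements are the grid of targets for aligned valuations and the use of tentative insertions.

\section{Notation and Preliminaries}
\label{section:notation}

\subsection{Fair Division with Subsidies}

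{\bf Instances:} An instance is a tuple $\cI=\langle [n],\cG,\{v_i\}_{i\in[n]}\rangle$, in which $[n]$ is the set of agents, $\cG$ is a set of $m$ indivisible goods, and $v_i:2^{\cG}\to\R_+$ is the valuation of agent $i$, with $v_i(\emptyset)=0$. We abbreviate $S\cup\{g\}$ to $S+g$ and $S\setminus\{g\}$ to $S-g$. For $g\notin S$, write $v_i(g\mid S):=v_i(S+g)-v_i(S)$. Throughout, we assume that
\[
0\leq v_i(g\mid S)\leq 1 .
\]
A valuation is \emph{dichotomous} if all of its marginals lie in $\{0,1\}$. Our algorithms access the valuations through value queries. \\

\noindent
{\bf Solution Concepts:} An \emph{allocation} $\cA=(A_1,\ldots,A_n)$ is a partition of $\cG$ into $n$ possibly empty bundles, where agent $i$ receives $A_i$. A pair $(\cA,p)$ with $p\in\R^n_+$ is an \emph{envy-free solution} iff
\[
v_i(A_i)+p_i\geq v_i(A_k)+p_k\qquad\text{for all } i,k\in[n].
\]
The allocation $\cA$ is $\EFone$ iff, for all $i,k$ with $A_k\neq\emptyset$, the inequality $v_i(A_i)\geq v_i(A_k-g)$ holds for some $g\in A_k$. It is $\EFX$ iff this inequality holds for every $g\in A_k$, including the goods of zero marginal value.

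\subsection{Aligned Valuations}

\begin{definition}[Aligned Instance]
Let $\delta\in(0,1]$. An instance is \emph{$\delta$-aligned} iff, for all agents $i,k$, all sets $S\subseteq\cG$, and all goods $g\notin S$, we have
\[
v_i(g\mid S)-v_k(g\mid S)\in\{-\delta,0,\delta\}.
\]
\end{definition}

If all the marginals lie in $\{a,b\}$ with $a<b$, then the instance is $(b-a)$-aligned. We assume that $\delta$ is part of the input. Adding the goods of a set one at a time shows that, in a $\delta$-aligned instance,
\begin{align}
\label{eq:grid}
v_i(S)-v_k(S)\in\delta\Z\qquad\text{for all } i,k\in[n] \text{ and } S\subseteq\cG .
\end{align}
The values $v_i(S)$ themselves need not be multiples of $\delta$.

\subsection{Framework of Utility Targets}
\label{section:framework}

Given a vector of \emph{targets} $u\in\R^n$ and a set $S\subseteq\cG$, define
\[
q_u(S):=\min_{i\in[n]}\big(u_i-v_i(S)\big)
\qquad\text{and}\qquad
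D_u(S):=\{i\in[n] \mid u_i-v_i(S)=q_u(S)\}.
\]
Thus $q_u(S)$ is the largest payment that can accompany $S$ without giving any agent more than her target, and $D_u(S)$ is the set of agents who then meet their targets exactly. Note that $q_u(S)$ is nondecreasing in $u$ and nonincreasing in $S$.

A \emph{collection} $\cB=(B_1,\ldots,B_n)$ is a tuple of pairwise disjoint sets of goods. Its indices are \emph{labels}, which are not tied to agents. The collection is \emph{complete} if it contains every good. We say that $u$ \emph{supports} $\cB$ iff there is a bijection $\sigma$ from labels to agents such that $\sigma(j)\in D_u(B_j)$ for all $j$. Such a $\sigma$ is called a \emph{supporting matching}.

Suppose that agent $\sigma(j)$ receives $B_j$ and the payment $q_u(B_j)$. Then each agent $i$ has utility exactly $u_i$, and she values every other bundle, with its payment, at no more than $u_i$. Hence, if $\cB$ is complete and the payments are nonnegative, we obtain an envy-free solution. We refer to it as the solution \emph{induced} by $(\cB,u)$.

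For a set of labels $J$, write $D_u(\cB,J):=\bigcup_{j\in J}D_u(B_j)$. If $\sigma$ is a supporting matching, then this set contains $\sigma(J)$. We call a nonempty set $J$ \emph{closed} for $\cB$ iff $|D_u(\cB,J)|=|J|$ or, equivalently, iff $D_u(\cB,J)=\sigma(J)$. The set $[n]$ is always closed. A closed set is \emph{minimal} if none of its proper subsets is closed. For fixed $u$, both properties depend only on the bundles whose labels are in $J$.

Minimal closed sets can be found efficiently. Draw an arc from label $k$ to label $j$ whenever $\sigma(k)\in D_u(B_j)$. The closed sets are the nonempty sets that no arc enters, so the minimal ones are the source components of this digraph. The next lemma shows that a bundle in a minimal closed set can be given to any agent who is willing to take it.

\begin{lemma}
\label{lemma:hall}
Suppose that $u$ supports $\cB$, and let $J$ be a minimal closed set. For every label $x\in J$ and every agent $y\in D_u(B_x)$, there is a supporting matching $\sigma'$ with $\sigma'(x)=y$.
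\end{lemma}

\begin{proof}
Let $\sigma$ be a supporting matching. No nonempty set $J'\subseteq J\setminus\{x\}$ is closed, so each such set satisfies $|D_u(\cB,J')|\geq|J'|+1$. Therefore, Hall's condition holds for $J\setminus\{x\}$ even after agent $y$ is deleted. We can thus match $J\setminus\{x\}$ into $D_u(\cB,J)\setminus\{y\}$, and match $x$ to $y$. This uses only the agents in $D_u(\cB,J)=\sigma(J)$, so the labels outside $J$ can keep their agents under $\sigma$.
\end{proof}

\section{Main Results}
\label{section:results}

We now state the three theorems of the paper. \\

\noindent
{\bf Unit Subsidies:} The following result is proved in Section~\ref{section:aligned}.

\begin{restatable}{theorem}{TheoremAligned}
\label{theorem:aligned}
Every $\delta$-aligned instance admits an envy-free solution $(\cA,p)$ with $p\in[0,1]^n$, and such a solution can be computed in polynomial time. In particular, this holds whenever all the marginal values lie in a set $\{a,b\}\subseteq[0,1]$.
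\end{restatable}

Subtracting the smallest subsidy from all the subsidies gives a total of at most $n-1$. The single-good instance shows that both the per-agent bound and the total bound are tight. \\

\noindent
{\bf $\EFone$ and $\EFX$ Allocations:} The next two results are proved in Section~\ref{section:efx}.

\begin{restatable}{theorem}{TheoremEFone}
\label{theorem:efone}
For every $\delta$-aligned instance in which all the values $v_i(S)$ are multiples of $\delta$, we can compute in polynomial time an envy-free solution $(\cA,p)$ such that $\cA$ is $\EFone$ and $p\in[0,1]^n$.
\end{restatable}

\begin{restatable}{theorem}{TheoremEFX}
\label{theorem:efx}
Consider an instance with valuations $v_i(S)=f(|S|)+\delta\, d_i(S)$, where $\delta\in(0,1]$, each $d_i$ is dichotomous, and $f$ is a nondecreasing function with values in $\delta\Z$. We can compute in polynomial time an envy-free solution $(\cA,p)$ such that $\cA$ is $\EFX$ and every $p_i$ is a multiple of $\delta$ in $[0,1]$. In particular, every instance with dichotomous valuations has an $\EFX$ allocation that is envy-free with subsidies in $\{0,1\}$.
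\end{restatable}

Dichotomous valuations correspond to $f=0$ and $\delta=1$. Marginals in $\{c\delta,(c+1)\delta\}$, for an integer $c\geq0$, correspond to $f(s)=c\delta s$.

\section{Unit Subsidies under Aligned Valuations}
\label{section:aligned}

Fix a $\delta$-aligned instance. Section~\ref{section:grid} develops the properties of targets that lie on the grid $(\delta\Z)^n$, and Section~\ref{section:algorithm} uses them to prove Theorem~\ref{theorem:aligned}.

\subsection{Targets on the Grid}
\label{section:grid}

The first lemma describes how the set of willing agents changes when a bundle gains a good.

\begin{lemma}
\label{lemma:insert}
Let $u\in(\delta\Z)^n$ and $S\subseteq\cG$.
\begin{enumerate}
\item[(a)] Every agent $i\notin D_u(S)$ satisfies $u_i-v_i(S)\geq q_u(S)+\delta$.
\item[(b)] For every good $g\notin S$, we have $0\leq q_u(S)-q_u(S+g)\leq1$ and $D_u(S)\cap D_u(S+g)\neq\emptyset$.
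\item[(c)] If $q_u(S)-q_u(S+g)>1-\delta$, then $D_u(S+g)\subseteq D_u(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~(\ref{eq:grid}), any two of the numbers $u_i-v_i(S)$ differ by a multiple of $\delta$. This proves (a).

For (b), choose $y\in D_u(S)$ to maximize $v_y(g\mid S)$, and write $\mu\in[0,1]$ for this maximum. Every $i\in D_u(S)$ satisfies $u_i-v_i(S+g)\geq q_u(S)-\mu$, with equality for $i=y$. For $i\notin D_u(S)$, alignment gives $v_i(g\mid S)\leq\mu+\delta$. Together with (a), this yields
\[
u_i-v_i(S+g)\geq q_u(S)+\delta-(\mu+\delta)=q_u(S)-\mu .
\]
Hence, $q_u(S+g)=q_u(S)-\mu$ and $y\in D_u(S+g)$.

For (c), let $i\notin D_u(S)$. Since the marginals are at most one, $u_i-v_i(S+g)\geq q_u(S)+\delta-1>q_u(S+g)$. Therefore, $i\notin D_u(S+g)$.
\end{proof}

Next, we show that the subsidies in a closed set can be raised by up to $\delta$ without affecting the other subsidies.

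\begin{lemma}
\label{lemma:raise}
Suppose that $u\in(\delta\Z)^n$ supports $\cB$. Let $J$ be a closed set and $\varepsilon\in[0,\delta]$. Obtain $u'$ by adding $\varepsilon$ to the target of every agent in $D_u(\cB,J)$. Then $u'$ supports $\cB$, and
\[
q_{u'}(B_j)=
\begin{cases}
q_u(B_j)+\varepsilon & \text{if } j\in J,\\
q_u(B_j) & \text{if } j\notin J.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a supporting matching for $u$. If $j\in J$, then every agent in $D_u(B_j)$ has her target raised by $\varepsilon$. Every other agent $i$ already satisfies $u_i-v_i(B_j)\geq q_u(B_j)+\varepsilon$, by Lemma~\ref{lemma:insert}(a). So the new minimum is $q_u(B_j)+\varepsilon$, and $\sigma(j)$ attains it.

If $j\notin J$, then $\sigma(j)\notin\sigma(J)=D_u(\cB,J)$, so the target of $\sigma(j)$ is unchanged. Since no target decreases, the minimum stays the same and $\sigma(j)$ still attains it.
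\end{proof}

We call a pair $(\cB,u)$ a \emph{state} iff $u\in(\delta\Z)^n$ supports $\cB$ and $0\leq q_u(B_j)\leq1$ for all $j$. The empty bundles together with $u=0$ form a state. In a state, label $j$ is \emph{high} iff $q_u(B_j)>1-\delta$, i.e., iff one more grid step would take its subsidy above a dollar. A state is \emph{normal} iff every closed set contains a high label.

\begin{lemma}
\label{lemma:normal}
Given a state $(\cB,u)$ with a supporting matching $\sigma$, we can compute in polynomial time targets $u'\geq u$ such that $(\cB,u')$ is a normal state for which $\sigma$ is still a supporting matching.
\end{lemma}

\begin{proof}
For labels $k$ and $j$, define
\[
\ell(k,j):=u_{\sigma(k)}-v_{\sigma(k)}(B_j)-q_u(B_j)
\qquad\text{and}\qquad
c_k:=\delta\left\lfloor\frac{1-q_u(B_k)}{\delta}\right\rfloor .
\]
All of these numbers are nonnegative multiples of $\delta$. Write $\operatorname{dist}(k,j)$ for the length of a shortest path from $k$ to $j$ under the arc lengths $\ell$, with $\operatorname{dist}(j,j)=0$. Set
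\[
z_j:=\min_{k\in[n]}\big(c_k+\operatorname{dist}(k,j)\big)
\qquad\text{and}\qquad
u'_{\sigma(j)}:=u_{\sigma(j)}+z_j .
\]
Each $z_j$ is a multiple of $\delta$ with $0\leq z_j\leq c_j$, and $z_j\leq z_k+\ell(k,j)$ for all $k$. It follows that
\begin{align}
\label{eq:normal}
u'_{\sigma(k)}-v_{\sigma(k)}(B_j)=q_u(B_j)+\ell(k,j)+z_k\geq q_u(B_j)+z_j ,
\end{align}
with equality for $k=j$. Hence, $\sigma$ is a supporting matching for $u'$, and $q_{u'}(B_j)=q_u(B_j)+z_j\in[0,1]$. Thus $(\cB,u')$ is a state.

Now let $J$ be closed with respect to $u'$, and fix $j\in J$. Choose a label $k$ that attains the minimum in the definition of $z_j$, and a shortest path $k=k_0,k_1,\ldots,k_t=j$. The inequalities $z_k\leq c_k$ and $z_{k_{r+1}}\leq z_{k_r}+\ell(k_r,k_{r+1})$ sum to $z_j\leq c_k+\operatorname{dist}(k,j)$, which is an equality. So each of them is an equality, and~(\ref{eq:normal}) gives $\sigma(k_r)\in D_{u'}(B_{k_{r+1}})$ for every $r<t$. Since $J$ is closed, $k_{r+1}\in J$ implies $k_r\in J$. Therefore, $k\in J$. Finally, $q_{u'}(B_k)=q_u(B_k)+c_k>1-\delta$, so $k$ is high.
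\end{proof}

\subsection{Algorithmic Result}
\label{section:algorithm}

Algorithm~\ref{alg:aligned} proceeds in \emph{rounds}, which are the iterations of its outer loop. A round starts by making the current state $(\cB,u)$ normal. It then works on a copy $\cQ$ of $\cB$, in which the labels of a set $F$ have each received one good tentatively. The pair $(\cB,u)$ does not change again until the last step of the round, and the word ``high'' always refers to this pair. We call the iterations of the inner loop \emph{passes}.

\begin{algorithm}[ht]
\caption{Envy-Free Solutions with Unit Subsidies}
\label{alg:aligned}
{\bf Input:} A $\delta$-aligned instance $\langle[n],\cG,\{v_i\}_{i\in[n]}\rangle$.\\
{\bf Output:} An envy-free solution $(\cA,p)$ with $p\in[0,1]^n$.
\begin{algorithmic}[1]
\STATE Initialize $\cB\leftarrow(\emptyset,\ldots,\emptyset)$ and $u\leftarrow0$.
\WHILE{$\cB$ is not complete}
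  \STATE Make $(\cB,u)$ normal using Lemma~\ref{lemma:normal}. Set $\cQ\leftarrow\cB$, $J\leftarrow[n]$, and $F\leftarrow\emptyset$.
  \LOOP
    \STATE \label{step:shrink} Replace $J$ by a subset of $J$ that is a minimal closed set for $\cQ$.
    \STATE \label{step:withdraw} Set $Q_j\leftarrow B_j$ for all $j\in F\setminus J$, and then set $F\leftarrow F\cap J$.
    \IF{$\cQ$ is complete}
      \STATE \label{step:finish} Add $\varepsilon:=\max_{j\in F}\big(-q_u(Q_j)\big)$ to the targets of the agents in $D_u(\cQ,J)$, and {\bf return} the solution induced by $(\cQ,u)$.
    \ENDIF
    \IF{$J\setminus F$ contains no high label}
      \STATE \label{step:commit} Add $\delta$ to the targets of the agents in $D_u(\cQ,J)$, set $\cB\leftarrow\cQ$, and end the round.
    \ENDIF
    \STATE \label{step:select} Select $x\in J\setminus F$ that maximizes $q_u(B_x)$, and a good $g$ that is in no bundle of $\cQ$.
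    \IF{$q_u(B_x+g)\geq0$}
      \STATE \label{step:single} Set $B_x\leftarrow B_x+g$ and end the round. \COMMENT{All tentative insertions are dropped}
    \ELSE
      \STATE \label{step:tentative} Set $Q_x\leftarrow B_x+g$ and $F\leftarrow F\cup\{x\}$.
    \ENDIF
  \ENDLOOP
\ENDWHILE
\RETURN the solution induced by $(\cB,u)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lemma:invariants}
At the start of every pass, and again after Step~\ref{step:withdraw}, the following conditions hold.
\begin{enumerate}
\item[(I1)] The targets $u$ support the collection $\cQ$, the set $J$ is closed for $\cQ$, and $F\subseteq J$.
\item[(I2)] For $j\notin F$, we have $Q_j=B_j$. For $j\in F$, the bundle $Q_j$ consists of $B_j$ and one more good, and it satisfies $-\delta<q_u(Q_j)<0$ and $D_u(Q_j)\subseteq D_u(B_j)$.
\item[(I3)] For all $j\in F$ and $k\in J\setminus F$, we have $q_u(B_j)\geq q_u(B_k)$.
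\end{enumerate}
Moreover, after Step~\ref{step:withdraw} the closed set $J$ is minimal.
\end{lemma}

\begin{proof}
The conditions hold at the start of the first pass, where $\cQ=\cB$, $J=[n]$, and $F=\emptyset$.

Suppose that they hold at the start of a pass. Since $J$ is closed, it contains a minimal closed set, so Step~\ref{step:shrink} is well defined. By (I2), resetting $Q_j$ to $B_j$ can only enlarge $D_u(Q_j)$. Hence, any supporting matching survives Step~\ref{step:withdraw}. This step changes no bundle whose label is in $J$, so $J$ remains a minimal closed set. Conditions (I2) and (I3) persist, because the sets $F$ and $J\setminus F$ can only shrink.

The algorithm reaches another pass only through Step~\ref{step:tentative}. In this case $J\setminus F$ contains a high label, so the selected label $x$ is high. Thus $q_u(B_x)>1-\delta$ and $q_u(B_x+g)<0$. Parts (b) and (c) of Lemma~\ref{lemma:insert} give
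\[
q_u(B_x+g)\geq q_u(B_x)-1>-\delta
\qquad\text{and}\qquad
D_u(B_x+g)\subseteq D_u(B_x).
\]
This establishes (I2) for $x$. Condition (I3) follows from the choice of $x$ in Step~\ref{step:select}.

For (I1), pick an agent $y\in D_u(B_x+g)\subseteq D_u(B_x)$. Before the update we have $Q_x=B_x$, so Lemma~\ref{lemma:hall} provides a supporting matching for $\cQ$ that assigns $x$ to $y$. This matching remains supporting after the update. The set $D_u(\cQ,J)$ has not grown, and the matching shows that it still has at least $|J|$ members. Therefore, $J$ is still closed.
\end{proof}

\begin{lemma}
\label{lemma:round}
A round that starts from a state ends within $n+1$ passes. It either produces a state with more allocated goods, or returns an envy-free solution whose subsidies lie in $[0,1]$.
\end{lemma}

\begin{proof}
Every pass that does not end the round decreases $|J\setminus F|$, which bounds the number of passes. We consider the three steps at which a round can end. In each case, $\cB$ and $u$ denote the values just before that step.

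\medskip
\noindent
\emph{Case {\rm I}:} The round ends in Step~\ref{step:single}. By Lemma~\ref{lemma:insert}(b), there is an agent $y\in D_u(B_x)\cap D_u(B_x+g)$. Since $Q_x=B_x$ and $J$ is minimal, Lemma~\ref{lemma:hall} gives a supporting matching $\sigma$ for $\cQ$ with $\sigma(x)=y$. For every $j\neq x$, condition (I2) implies that $\sigma(j)\in D_u(Q_j)\subseteq D_u(B_j)$. Hence, $\sigma$ is a supporting matching for the collection obtained from $\cB$ by adding $g$ to $B_x$. Also, $0\leq q_u(B_x+g)\leq q_u(B_x)\leq1$. So we obtain a state with one more allocated good.

\medskip
\noindent
\emph{Case {\rm II}:} The round ends in Step~\ref{step:commit}. Here $F\neq\emptyset$. Otherwise we would have $\cQ=\cB$, and $J$ would be a closed set with no high label in a normal state. Hence, $\cQ$ contains more goods than $\cB$.

The new targets lie on the grid. By Lemma~\ref{lemma:raise}, they support $\cQ$, they increase the subsidies in $J$ by $\delta$, and they leave the other subsidies unchanged. For $j\in F$, the new subsidy lies in $(0,\delta)$, by (I2). A label $k\in J\setminus F$ is not high, so its new subsidy $q_u(B_k)+\delta$ lies in $[\delta,1]$. Labels outside $J$ have the same bundles and subsidies as in $(\cB,u)$. Therefore, we obtain a state.

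\medskip
\noindent
\emph{Case {\rm III}:} The round ends in Step~\ref{step:finish}. Since $\cQ$ is complete and $\cB$ is not, we have $F\neq\emptyset$. Let $j^*\in F$ satisfy $\varepsilon=-q_u(Q_{j^*})$. By (I2), $0<\varepsilon<\delta$. Lemma~\ref{lemma:raise} shows that the new targets support $\cQ$ and increase exactly the subsidies in $J$, each by $\varepsilon$.

For $j\in F$, the new subsidy lies in $[0,\varepsilon)$. For $k\in J\setminus F$, condition (I3) and Lemma~\ref{lemma:insert}(b) give
\[
0\leq q_u(B_k)+\varepsilon\leq q_u(B_{j^*})-q_u(Q_{j^*})\leq1 .
\]
Labels outside $J$ keep their subsidies from the state $(\cB,u)$. Hence, the induced solution is envy-free and its subsidies lie in $[0,1]$.
\end{proof}

\TheoremAligned*

\begin{proof}
Algorithm~\ref{alg:aligned} starts from a state. By Lemma~\ref{lemma:round}, within $m$ rounds it either returns the required solution or reaches a complete state. The solution induced by a complete state is envy-free, with subsidies in $[0,1]$.

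Each round consists of one shortest-path computation and at most $n+1$ passes. A pass needs the values of at most one new bundle, a bipartite matching, and the strongly connected components of a digraph on $n$ vertices. Moreover, the targets in every state of the algorithm are multiples of $\delta$ in $[0,m+1]$. Hence, the algorithm makes $O(mn^2)$ value queries and runs in polynomial time.
\end{proof}

\section{EF1 and EFX Allocations with Unit Subsidies}
\label{section:efx}

This section considers $\delta$-aligned instances in which all the values are multiples of $\delta$. We may assume that $1/\delta$ is an integer. Indeed, every marginal is at most $L:=\delta\lfloor1/\delta\rfloor\leq1$. We can therefore divide the valuations and $\delta$ by $L$, solve the resulting instance, and multiply the subsidies by $L$.

Under this assumption, $q_u(S)\in\delta\Z$ for every $u\in(\delta\Z)^n$ and every set $S$. In particular, a label $j$ of a state is high iff $q_u(B_j)=1$.

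Both proofs use the following observation. Let $(\cA,p)$ be induced by a complete state $(\cB,u)$, and let $T$ be a set with $q_u(T)\geq1$. Then every agent $i$ satisfies
\begin{align}
\label{eq:unenvied}
v_i(T)\leq u_i-q_u(T)\leq u_i-1\leq u_i-p_i=v_i(A_i).
\end{align}
That is, no agent prefers $T$ to her own bundle, even without her subsidy.

\subsection{EF1 Allocations}

\TheoremEFone*

\begin{proof}
We run Algorithm~\ref{alg:aligned}. In the first pass of a round, $\cQ=\cB$ is not complete and $J$ contains a high label. So the algorithm reaches Step~\ref{step:select} and selects a label $x$ with $q_u(B_x)=1$. Lemma~\ref{lemma:insert}(b) gives $q_u(B_x+g)\geq0$, and the round ends in Step~\ref{step:single}. Thus every round adds one good to a bundle whose subsidy is exactly one, and the algorithm ends in a complete state $(\cB,u)$.

Consider a nonempty final bundle $B_j$, and let $g_j$ be the last good added to it. When $g_j$ was added, the set $B_j-g_j$ had subsidy one. The targets never decrease, so $q_u(B_j-g_j)\geq1$ at the end. By~(\ref{eq:unenvied}), the induced allocation is $\EFone$.
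\end{proof}

\subsection{EFX Allocations}

To obtain $\EFX$, we need~(\ref{eq:unenvied}) for every proper subset of every bundle. Algorithm~\ref{alg:efx} maintains this property by trimming an enlarged bundle whenever necessary. The goods that are trimmed off become unallocated again.

\begin{algorithm}[ht]
\caption{$\EFX$ Allocations with Unit Subsidies}
\label{alg:efx}
{\bf Input:} An instance as in Theorem~\ref{theorem:efx}, scaled so that $1/\delta$ is an integer.\\
{\bf Output:} An envy-free solution $(\cA,p)$ such that $\cA$ is $\EFX$ and $p\in[0,1]^n$.
\begin{algorithmic}[1]
\STATE Initialize $\cB\leftarrow(\emptyset,\ldots,\emptyset)$ and $u\leftarrow0$.
\WHILE{$\cB$ is not complete}
  \STATE \label{step:efxnormal} Make $(\cB,u)$ normal using Lemma~\ref{lemma:normal}.
  \STATE Select a minimal closed set $J$, a label $x\in J$ with $q_u(B_x)=1$, and an unallocated good $g$.
  \IF{$q_u(T)\geq1$ for all $T\subsetneq B_x+g$}
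    \STATE \label{step:add} Set $B_x\leftarrow B_x+g$.
  \ELSE
    \STATE \label{step:trim} Set $B_x\leftarrow T$, where $T\subsetneq B_x+g$ is inclusion-wise minimal with $q_u(T)<1$.
  \ENDIF
\ENDWHILE
\RETURN the solution induced by $(\cB,u)$.
\end{algorithmic}
\end{algorithm}

\TheoremEFX*

\begin{proof}
The instance is $\delta$-aligned, and all of its values are multiples of $\delta$. We show by induction that Algorithm~\ref{alg:efx} maintains a state $(\cB,u)$ such that
\begin{align}
\label{eq:efx}
q_u(T)\geq1\qquad\text{for every label $j$ and every } T\subsetneq B_j .
\end{align}
This holds for the empty bundles. Step~\ref{step:efxnormal} preserves~(\ref{eq:efx}), since no target decreases. Steps~\ref{step:add} and~\ref{step:trim} preserve it by construction. It remains to show that these two steps produce states. For each of them we exhibit an agent $y$ who is willing to take both the old bundle $B_x$ and its replacement.

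In Step~\ref{step:add}, Lemma~\ref{lemma:insert}(b) provides an agent $y\in D_u(B_x)\cap D_u(B_x+g)$, and it shows that $q_u(B_x+g)\in[0,1]$. Note that $d_y(B_x+g)\geq d_y(B_x)$.

In Step~\ref{step:trim}, take any agent $y\in D_u(T)$. Since $q_u(T)$ is a multiple of $\delta$ below one, and $q_u(B_x)=1$, we have
\[
v_y(T)\geq u_y-1+\delta\qquad\text{and}\qquad v_y(B_x)\leq u_y-1 .
\]
On the other hand, $|T|\leq|B_x|$ and $d_y(T)\leq d_y(B_x+g)\leq d_y(B_x)+1$. Therefore,
\[
\delta\leq v_y(T)-v_y(B_x)=\big(f(|T|)-f(|B_x|)\big)+\delta\big(d_y(T)-d_y(B_x)\big)\leq\delta .
\]
Equality must hold throughout. It follows that $y\in D_u(B_x)$, that $q_u(T)=1-\delta\geq0$, and that $d_y(T)=d_y(B_x)+1$.

In both steps, Lemma~\ref{lemma:hall} gives a supporting matching $\sigma$ with $\sigma(x)=y$, and $\sigma$ remains supporting after $B_x$ is replaced. This completes the induction.

To bound the number of iterations, consider $\Phi:=\sum_j d_{\sigma(j)}(B_j)$, where $\sigma$ is a supporting matching. This quantity does not depend on the choice of $\sigma$, because
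\[
\delta\,\Phi=\sum_i u_i-\sum_j q_u(B_j)-\sum_j f(|B_j|).
\]
Step~\ref{step:efxnormal} keeps the bundles and a supporting matching, so it does not change $\Phi$. Evaluating $\Phi$ at the matching with $\sigma(x)=y$ shows that Step~\ref{step:add} does not decrease $\Phi$, and that Step~\ref{step:trim} increases it by one. Since $0\leq\Phi\leq m$, Step~\ref{step:trim} is executed at most $m$ times. Step~\ref{step:add} allocates one more good, so it is executed at most $m$ times in a row. Hence, there are $O(m^2)$ iterations.

Each iteration takes polynomial time. Indeed, $q_u$ is nonincreasing under inclusion, so the test only has to examine the subsets of $B_x+g$ that omit one good. For the same reason, a minimal set $T$ can be found by deleting goods one at a time.

The algorithm ends in a complete state. The induced solution is envy-free, and its subsidies are multiples of $\delta$ in $[0,1]$. By~(\ref{eq:efx}) and~(\ref{eq:unenvied}), its allocation is $\EFX$.
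\end{proof}

\appendix

\section{Subsidies with a Few General Monotone Agents}
\label{section:few}

This appendix shows that a bounded number of agents with general valuations can be accommodated at a bounded cost. We use the following result of Halpern and Shah~\cite{HS19}, which holds for arbitrary valuations; see also~\cite{BDN20}. Suppose that no reassignment of the bundles of an allocation $\cA$ increases $\sum_i v_i(A_i)$. Give each arc $(i,k)$ between agents the weight $v_i(A_k)-v_i(A_i)$, and let $p_i$ be the maximum weight of a simple, possibly empty, path that starts at $i$. Then $(\cA,p)$ is an envy-free solution.

\begin{theorem}
\label{theorem:few}
If all but $t$ agents of an instance have dichotomous valuations, then an envy-free solution with subsidies of at most $t+1$ per agent can be computed in polynomial time.
\end{theorem}

\begin{proof}
Define $d_i(S):=\lfloor v_i(S)\rfloor$. Since the marginals of $v_i$ lie in $[0,1]$, each $d_i$ is dichotomous. Also, $d_i\leq v_i\leq d_i+1$, and $d_i=v_i$ for all but $t$ agents. Compute an envy-free solution $(\cB,r)$ for the valuations $d_i$ with $r\in\{0,1\}^n$, using~\cite{BKNS22} or Theorem~\ref{theorem:efx}. Write $u_i:=d_i(B_i)+r_i$. For every map $\tau:[n]\to[n]$, envy-freeness gives
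\begin{align}
\label{eq:few}
\sum_i v_i(B_{\tau(i)})\leq t+\sum_i u_i-\sum_i r_{\tau(i)} .
\end{align}

Let $\cA$ be a reassignment of the bundles of $\cB$ that maximizes $W:=\sum_i v_i(A_i)$. Then
\[
W\geq\sum_i d_i(B_i)=\sum_i u_i-\sum_j r_j .
\]
Consider a nonempty simple path of weight $w$. Give each agent on the path, except the last, the bundle of her successor, and let all the other agents keep their bundles. The resulting map $\tau$ has total value $W+w$. It omits one bundle, uses one bundle twice, and uses every other bundle once. Hence, $\sum_i r_{\tau(i)}\geq\sum_j r_j-1$, and~(\ref{eq:few}) yields $W+w\leq W+t+1$. So every simple path has weight at most $t+1$, and the theorem follows.
\end{proof}

\end{document}
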